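\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of Local Well-posedness for Nonlinear Schr\"odinger Equations in a Half Plane\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 35Q55.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ran, Sun and Zhang showed that the nonlinear Schr\"odinger equation in a half plane, with Dirichlet data in the optimal space $\cH^s$, is locally well-posed in $H^s$. We give a short proof for the whole range $s\ge0$, including the critical power and the higher order compatibility conditions. The boundary data are lifted by a free wave plus an average of dilates of a second free wave, so the boundary Strichartz estimates follow from Minkowski's inequality. The rest of the problem is solved by odd reflection. The proof uses no oscillatory kernel bound, no trace estimate in $\cH^s$ and no fractional time regularity of the nonlinearity.
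\end{abstract}

\section{Introduction}

Let $\Omega=\R\times\R^+$. We study the initial-boundary-value problem (IBVP)
\begin{equation}\label{ibvp}
\left\{\begin{array}{l}
iu_t+\Delta u+f(u)=0,\qquad (x,y)\in\Omega,\quad 0<t<T_0,\\[2pt]
u(x,y,0)=\varphi(x,y),\qquad u(x,0,t)=h(x,t),
\end{array}\right.
\end{equation}
where $f(u)=\lambda|u|^{p-2}u$, $\lambda\in\R$ and $p\ge3$.

On the half line, the low regularity theory is due to Holmer \cite{Ho} and to Bona, Sun and Zhang \cite{BSZ}; see also \cite{ET}. For the half plane, Ran, Sun and Zhang \cite{RSZ} identified the optimal space of boundary data and obtained Theorem \ref{main} below. Audiard \cite{Au} analysed that space, proved global linear estimates for $0\le s\le2$, and solved the nonlinear problem in $H^1$. By the Fokas method, Himonas and Mantzavinos \cite{HM} treated odd powers for $1<s\le3/2$, and Himonas and Yan \cite{HY} treated the cubic equation in Bourgain spaces. Recently Fan, Li and Liu \cite{FLL} covered subcritical powers for $0\le s<5/2$ in half spaces of any dimension. Our purpose is to prove the theorem of \cite{RSZ} by simpler means.

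The space $\cH^s(\R^2)$ consists of the tempered distributions $h(x,t)$ with $\hat h\in L^1_{loc}$ and
\[
\|h\|_{\cH^s}^2=\iint(1+\xi^2+|\tau|)^s\,|\tau+\xi^2|^{1/2}\,|\hat h(\xi,\tau)|^2\,d\xi\,d\tau<\infty .
\]
Its restriction to $\R\times(0,T_0)$, with the quotient norm, is $\cH^s(0,T_0)$. A pair $(q,r)$ is \emph{admissible} if $1/q+1/r=1/2$ and $2\le r<\infty$. We write $v^o$ for the extension of $v$ from $\Omega$ to $\R^2$ that is odd in $y$. If $u$ is smooth with boundary value $h$, then $u^o$ jumps by $2h$ across $y=0$. The usual weak formulation of \eqref{ibvp} therefore takes the following form.

\begin{defn}\label{sol}
A function $u\in C([0,T];L^2(\Omega))$, with $f(u)^o$ locally integrable, is a solution of \eqref{ibvp} on $[0,T]$ if $u(0)=\varphi$ and
\[
(i\partial_t+\Delta)u^o+f(u)^o=2h\otimes\delta'(y)\quad\text{in }\mathcal D'(\R^2\times(0,T)).
\]
\end{defn}

The compatibility conditions, which are left implicit in \cite{RSZ}, are written out in \eqref{cc}. The \emph{size} of the data is $\|\varphi\|_{H^s(\Omega)}+\|h\|_{\cH^s(0,T_0)}$. For $s=\frac12,\frac52,\frac92,\dots$ the last compatibility condition is the finiteness of a Lions--Magenes norm, and this norm is counted in the size and in the topology of the data. Remark \ref{half} shows that continuous dependence is false at $s=\frac12$ without this convention.

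\begin{defn}
The IBVP \eqref{ibvp} is locally well-posed in a class of functions if for each $\mu>0$ there is $T\in(0,T_0]$ such that all compatible data of size at most $\mu$ have a unique solution on $[0,T]$ in that class, depending continuously on the data.
\end{defn}

\begin{thm}[{\cite[Theorem 1.3]{RSZ}}]\label{main}
Let $s\ge0$ and $p\ge3$.
\begin{itemize}
\item[(i)] If $s<1$ and $p<(4-2s)/(1-s)$, then \eqref{ibvp} is locally well-posed in
\[
X_T=C([0,T];H^s(\Omega))\cap L^q(0,T;W^{s,r}(\Omega))
\]
for a suitable admissible pair $(q,r)$. The same holds for $p=(4-2s)/(1-s)$ when $\mu$ is small.
\item[(ii)] If $s=1$, then \eqref{ibvp} is locally well-posed in $X_T$ for every admissible pair with $2<q<\infty$, and $T$ does not depend on the pair.
\item[(iii)] If $s>1$, and either $p$ is an even integer or $\lceil s\rceil\le p-1$, then \eqref{ibvp} is locally well-posed in $C([0,T];H^s(\Omega))$.
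\end{itemize}
\end{thm}

In (i) and (ii) the solution will lie in $L^qW^{s,r}$ for all admissible pairs and depend on the data in a Lipschitz way. The separate theorems of \cite{RSZ} on unconditional uniqueness and global existence are not discussed here.

The proofs in \cite{RSZ,Au,FLL} solve the equation in the whole space, estimate the trace of the result in $\cH^s$, and correct that trace by a boundary integral operator. The Strichartz estimates for this operator come from a kernel bound and a $TT^*$ argument. In \cite{Au,FLL} the trace of the Duhamel term also calls for Besov regularity in time. Two observations remove these steps.

First, the boundary operator has an oscillating part and an evanescent part, and the former is a free wave, as noted in \cite{BSZ,RSZ}. The latter is an average of the dilates $V(x,zy,t)$ of a free wave $V$ of $i\partial_t+\partial_x^2-\partial_y^2$. It therefore inherits the estimates of $V$.

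Second, this lifting needs to be applied only to $h$. What remains has zero boundary values and can be reflected. The obstacle is that $f(u)$ does not vanish at $y=0$. For $s<1$ we place $f(u)$ in a Besov space with integrability so close to $1$ that a jump is allowed. For $1\le s\le3/2$ the jump is controlled by Plancherel's theorem in $t$. Integer time derivatives reduce every larger $s$ to an index in $(-1/2,3/2]$.

Several ingredients have precedents. Erdo\u gan and Tzirakis \cite{ET} combine a Schwartz extension of $e^{-\eta}$ with Minkowski's inequality to get $H^s$ bounds on the half line. We take the average in physical space, where it gives $L^r$ bounds as well. The Dirichlet group is used for nonhomogeneous problems in \cite{HK}. The Plancherel argument is that of the local smoothing estimate \cite{KPV}, and an $H^s$ bound for forcing terms with $1<s\le3/2$ is in \cite{HM}. Estimating $f(u)$ by differences follows \cite{CW}, and trading space derivatives for time derivatives follows \cite{Ka}.

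Section 2 sets up the integral equation and the compatibility conditions. Section 3 contains the linear estimates, and Section 4 proves Theorem \ref{main}.

\section{Formulation of the problem}

Spaces written without a domain are restrictions to $\Omega$ of the spaces on $\R^2$, and $W^{\nu,r}$ is the Bessel potential space. Time norms such as $CH^\nu$ and $L^qW^{\nu,r}$ are taken over $[0,T]$, where $T\le\min(1,T_0)$. Constants do not depend on $T$. We read $B^0_{b,2}$ as $L^b$. Besides the usual embedding, trace, extension and interpolation theorems, we use the following classical facts.

\begin{itemize}
\item[(A)] \emph{Strichartz estimates} (\cite{KT}, \cite[\S2.3]{Caz}). Both groups $U_\pm(t)=e^{it(\partial_x^2\pm\partial_y^2)}$ have kernels of modulus $(4\pi|t|)^{-1}$. Hence, on $\R^2$, for $s\ge0$ and admissible $(q,r)$ and $(\gamma,\rho)$,
\[
\|U_\pm(t) g\|_{L^q(\R;W^{s,r})}\lesssim\|g\|_{H^s},\qquad
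\Big\|\int_0^tU_+(t-\tau)G\,d\tau\Big\|_{CH^s\cap L^qW^{s,r}}\lesssim\|G\|_{L^{\gamma'}B^s_{\rho',2}} .
\]
\item[(B)] \emph{Besov spaces} (\cite[2.5.12, 2.8.7]{Tr}). For $0<s<1$ and $1<b<\infty$, the norm of $B^s_{b,2}(\R^2)$ is equivalent to
\[
\|g\|_{L^b}+\Big(\int_{\R^2}\|g(\cdot+a)-g\|_{L^b}^2\,|a|^{-2-2s}\,da\Big)^{1/2},
\]
and $B^s_{2,2}=H^s$. If $s<1/b$, multiplication by $1_{\{y>0\}}$ is bounded on this space.
\item[(C)] \emph{The Dirichlet scale} (\cite{LM}). For $-\frac12<\nu<\frac52$ let $H^\nu_D=\{v\in H^\nu: v^o\in H^\nu(\R^2)\}$, normed by $\|v^o\|_{H^\nu(\R^2)}$. Up to equivalent norms, $H_D^\nu$ is $H^\nu$ if $\nu<\frac12$, and is the subspace of $H^\nu$ with zero trace if $\nu>\frac12$. Also $\|v\|_{H_D^{1/2}}\simeq\|v\|_{H^{1/2}}+\|y^{-1/2}v\|_{L^2}$. The operator $1-\Delta$ is an isomorphism from $H^{\nu+2}\cap H^1_0$ onto $H^\nu$ for every $\nu>-\frac12$.
\item[(D)] \emph{Products} (\cite[Ch.~4]{RS}). On $\R^2$, multiplication is bounded from $H^a\times H^b$ to $H^c$ if $a,b\ge c$, $a+b>0$ and $a+b-c>1$.
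\item[(E)] \emph{The Christ--Kiselev lemma} (\cite{CK}). Let $E_1,E_2$ be Banach spaces and $q>2$. If $K:L^2(0,T;E_1)\to L^q(0,T;E_2)$ is linear and bounded, then so is $F\mapsto K(1_{(0,t)}F)(t)$, with norm at most $C_q\|K\|$.
\end{itemize}

Define the Dirichlet group and its Duhamel operator by
\[
(S(t)\psi)^o=U_+(t)\psi^o,\qquad \I F(t)=i\int_0^tS(t-\tau)F(\tau)\,d\tau .
\]
The group $S$ is unitary on each $H^\nu_D$. By (A), it maps $H^s_D$ to $L^qW^{s,r}$.

We extend $h$ to $\R^2$ by its extension of least $\cH^s$ norm, which depends linearly on $h$. Proposition \ref{lift} will provide a function $w$, linear in $h$, with
\begin{equation}\label{weq}
(i\partial_t+\Delta)w^o=2h\otimes\delta'(y).
\end{equation}
Then $u$ is a solution exactly when $(u-w)^o$ solves the Cauchy problem in $\R^2$ with forcing $f(u)^o$. In all the classes used below, $f(u)\in L^1L^b$ for some $b\in(1,2]$. So, by Duhamel's formula, \eqref{ibvp} is equivalent to
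\begin{equation}\label{int}
u=\A u:=w+S(t)\psi_0+\I f(u),\qquad \psi_0=\varphi-w(0).
\end{equation}
In this notation the boundary integral operator of \cite{RSZ} is $w-S(t)w(0)$, and \eqref{int} is the integral equation of that paper with its terms regrouped. For $s>1/2$, our solutions will have $u-w$ of zero trace, so that $u|_{y=0}=h$ in the ordinary sense.

To state the compatibility conditions, write
\[
s=2m+\sigma,\qquad m\in\{0,1,2,\dots\},\qquad -\tfrac12<\sigma\le\tfrac32 .
\]
Let $f_j$ be the expression given by the chain rule, $\partial_t^jf(u)=f_j(u,\partial_tu,\dots,\partial_t^ju)$. The equation prescribes the values $\varphi_j$ of $\partial_t^ju$ at $t=0$, for $j\le m$, through
\[
\varphi_0=\varphi,\qquad \varphi_{j+1}=i\Delta\varphi_j+if_j(\varphi_0,\dots,\varphi_j).
\]
Lemma \ref{high} shows that $\varphi_j\in H^{s-2j}$. Put $\psi_j=\varphi_j-\partial_t^jw(0)$. The data are \emph{compatible} if
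\begin{equation}\label{cc}
\psi_j|_{y=0}=0\quad(0\le j<m),\qquad \psi_m\in H^\sigma_D .
\end{equation}
By (C), these are the familiar conditions $\varphi_j|_{y=0}=\partial_t^jh|_{t=0}$ for $s-2j>\frac12$, together with $y^{-1/2}\psi_m\in L^2$ when $\sigma=\frac12$. In that last case, $\|\psi_m\|_{H_D^{1/2}}$ is the norm counted in the size of the data, and convergence of data includes convergence of $\psi_m$ in $H_D^{1/2}$.

\section{Representations and estimates of the solution operators}

We begin with the lifting of the boundary data.

\begin{prop}\label{lift}
Let $s\ge0$. There is a linear map $h\mapsto w$ on $\cH^s(\R^2)$ such that \eqref{weq} holds and, for every admissible pair,
\begin{equation}\label{west}
\|w\|_{L^q(\R;W^{s,r})}+\sum_{j=0}^m\|\partial_t^jw\|_{C_b(\R;H^{s-2j})}\lesssim\|h\|_{\cH^s}.
\end{equation}
Moreover $\partial_t^jw|_{y=0}=\partial_t^jh$ whenever $s-2j>1/2$.
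\end{prop}

\begin{proof}
By density we may assume that $\hat h$ is smooth and compactly supported away from the parabola $\tau=-\xi^2$. Define $g_\pm$ and $V_\pm$ by
\[
\hat g_\pm(\xi,\eta)=2\eta\,1_{\{\eta>0\}}\,\hat h(\xi,-\xi^2\mp\eta^2),\qquad V_\pm=U_\pm(t)g_\pm .
\]
The substitutions $\tau=-\xi^2\mp\eta^2$, which cover the two sides of the parabola, give
\[
(V_++V_-)|_{y=0}=h,\qquad \|g_+\|_{H^s(\R^2)}+\|g_-\|_{H^s(\R^2)}\simeq\|h\|_{\cH^s}.
\]
Extend $e^{-\eta}$ from $[0,\infty)$ to a Schwartz function on $\R$. Its Fourier transform gives a Schwartz function $\kappa$ with $\int\kappa(z)e^{iz\eta}\,dz=e^{-\eta}$ for $\eta\ge0$. Set
\begin{equation}\label{wdef}
w(x,y,t)=V_+(x,y,t)+\int_\R\kappa(z)\,V_-(x,zy,t)\,dz .
\end{equation}
For $y\ge0$ the last term equals
\[
\frac1{4\pi^2}\int_\R\int_0^\infty e^{ix\xi-y\eta-it(\xi^2-\eta^2)}\,\hat g_-(\xi,\eta)\,d\eta\,d\xi .
\]
Thus $w$ is a smooth solution of $iw_t+\Delta w=0$ in $\Omega$ with boundary value $h$. This gives \eqref{weq} and the trace identities.

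By (A) and unitarity, $V_\pm$ satisfy \eqref{west} on $\R^2$. Dilation in $y$ obeys
\[
\|G(x,zy)\|_{W^{\nu,r}(\R^2)}\lesssim|z|^{-1/r}\max(1,|z|^\nu)\,\|G\|_{W^{\nu,r}(\R^2)}
\]
if $\nu\ge0$, by interpolation between integers. The same bound holds for $r=2$ and $\nu<0$ by Plancherel's theorem. Since $r\ge2$, and $\nu>-1/2$ in every norm of \eqref{west}, the factor on the right is integrable against $|\kappa(z)|$. Minkowski's inequality applied to \eqref{wdef} proves \eqref{west}.
\end{proof}

The same proof works in $\R^n\times\R^+$, including the endpoint pair of \cite{KT}.

Next we estimate the Duhamel operator. No boundary condition is imposed on $F$.

\begin{prop}\label{duh}
Let $(q,r)$ and $(\gamma,\rho)$ be admissible, with $\rho>2$. Then
\begin{align}
\|\I F\|_{CH^s_D\cap L^qW^{s,r}}&\lesssim\|F\|_{L^{\gamma'}B^s_{\rho',2}}&&(0\le s<1/\rho'),\label{d1}\\
\|\I F\|_{CH^\nu_D}&\lesssim\|F\|_{L^2H^\nu}&&(-\tfrac12<\nu\le\tfrac32),\label{d2}\\
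\|\I F\|_{L^qW^{1,r}}&\lesssim\|F\|_{L^2H^1}.\label{d3}
\end{align}
\end{prop}

\begin{proof}
By (B), the map $F\mapsto F^o$ is bounded from $B^s_{\rho',2}$ to $B^s_{\rho',2}(\R^2)$. So \eqref{d1} follows from (A).

For the other two estimates we claim that, for every interval $J\subset[0,T]$,
\begin{equation}\label{sm}
\Big\|\int_JS(-\tau)F(\tau)\,d\tau\Big\|_{H^\nu_D}\lesssim\|F\|_{L^2(J;H^\nu)},\qquad -\tfrac12<\nu\le\tfrac32 .
\end{equation}
This is immediate if $\nu<1/2$, since then $H^\nu=H^\nu_D$. By interpolation it remains to treat $\nu=3/2$. Let $g=F|_{y=0}\in L^2(J;H^1(\R))$, and let $P=e^{-y\sqrt{1-\partial_x^2}}g$. Then $\|F-P\|_{H_D^{3/2}}\lesssim\|F\|_{H^{3/2}}$, so \eqref{sm} is again immediate for $F-P$. The Fourier transform of $P^o$ in $(x,y)$ is $-2i\eta\,\hat g(\xi,\tau)/(1+\xi^2+\eta^2)$, where $\hat g$ is the transform in $x$ only. Hence
\[
\Big\|\int_JS(-\tau)P\,d\tau\Big\|_{H^{3/2}_D}^2
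\lesssim\iint|\eta|\,\Big|\int_Je^{i\tau(\xi^2+\eta^2)}\hat g(\xi,\tau)\,d\tau\Big|^2d\eta\,d\xi
\lesssim\|g\|_{L^2(J\times\R)}^2 .
\]
The last step is Plancherel's theorem in $\tau$, with $\eta^2$ as the dual variable. This proves \eqref{sm}.

Taking $J=[0,t]$ gives the bound in \eqref{d2}, and short intervals give continuity in $t$. By \eqref{sm} and (A), the operator $F\mapsto\int_0^TS(t-\tau)F\,d\tau$ maps $L^2H^1$ to $L^qW^{1,r}$. Since $q>2$, (E) gives \eqref{d3}.
\end{proof}

\begin{rem}
Section 3 of the arXiv version of \cite{RSZ} uses $\|F\|_{L^1H^s}$ on the right side for all $s$. That estimate fails for $\frac12<s<\frac52$. Applied to $F=\varepsilon^{-1}1_{(0,\varepsilon)}(t)\phi$ with $\varepsilon\to0$, it would give $S(t)\phi\in H^s_D$, hence $\phi\in H_D^s$, for every $\phi\in H^s$.
\end{rem}

For $s>1$ put
\[
k=\lceil s\rceil,\qquad s_0=\min(s,k-\tfrac12),\qquad s_j=s-2j\quad(1\le j\le m).
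\]
Note that $s_m=\sigma$, also when $m=0$. Let $Z_T$ and $Y_T$ be the spaces with norms
\[
\|u\|_{Z_T}=\sum_{j=0}^m\|\partial_t^ju\|_{CH^{s-2j}},\qquad
\|F\|_{Y_T}=\sum_{j=0}^m\|\partial_t^jF\|_{CH^{s_j}} .
\]

\begin{prop}\label{reg}
Let $s>1$ and $F\in Y_T$. Suppose that $\psi_j\in H^{s-2j}$, $0\le j\le m$, satisfy \eqref{cc} and $\psi_{j+1}=i\Delta\psi_j+i\partial_t^jF(0)$ for $j<m$. Then $v=S(t)\psi_0+\I F$ belongs to $Z_T$, has $\partial_t^jv(0)=\psi_j$, and satisfies
\[
\|v\|_{Z_T}\lesssim\|\psi\|+T^{1/2}\|F\|_{Y_T},\qquad
\|\psi\|:=\sum_{j<m}\|\psi_j\|_{H^{s-2j}}+\|\psi_m\|_{H^\sigma_D}.
\]
\end{prop}

\begin{proof}
Put $F_j=\partial_t^jF$, $v_j=S(t)\psi_j+\I F_j$ and $\nu=\min(\sigma,0)$. On $H^\nu=H^\nu_D$, the group $S$ has generator $i\Delta$ with domain $H_D^{\nu+2}$. For $j<m$ we have $\psi_j\in H_D^{\nu+2}$ by \eqref{cc}, and $F_j\in C^1H^\nu$. So $v_j\in C^1H^\nu\cap CH_D^{\nu+2}$, and differentiating Duhamel's formula gives
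\[
i\Delta v_j+iF_j=\partial_tv_j=S(t)\big(i\Delta\psi_j+iF_j(0)\big)+\I F_{j+1}=v_{j+1}.
\]
Thus $v_j=\partial_t^jv$. The required bound for $v_m$ is \eqref{d2}. For $j<m$, the identity above can be written as
\[
(1-\Delta)v_j=v_j+F_j+iv_{j+1}=(1-\Delta)\psi_j-i\psi_{j+1}+iv_{j+1}+\int_0^t(v_{j+1}+F_{j+1})\,d\tau .
\]
Once $v_{j+1}$ is bounded in $CH^{s-2j-2}$ as claimed, so is the right side. Then (C) bounds $v_j$ in $CH^{s-2j}$. Descending induction on $j$ completes the proof.
\end{proof}

\section{Local well-posedness}

Let $\alpha=p-2\ge1$. Regarding $f$ as a map of $\R^2$, we have
\begin{equation}\label{fp}
|f'(\zeta)|\lesssim|\zeta|^\alpha,\qquad |f'(\zeta)-f'(\tilde\zeta)|\lesssim(|\zeta|+|\tilde\zeta|)^{\alpha-1}|\zeta-\tilde\zeta| .
\end{equation}

We first fix the exponents for $s\le1$. In case (i) the hypothesis reads $\alpha(1-s)\le2$. Choose an admissible $(\gamma,\rho)$ with $\gamma$ so close to $2$ that $s<1/\rho'=1/2+1/\gamma$. Set
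\[
R=\alpha\gamma,\qquad \frac1r=\min\Big\{\frac12,\frac1R+\frac s2\Big\},\qquad \frac1q=\frac12-\frac1r,\qquad N_T=L^{\gamma'}B^s_{\rho',2}.
\]
Then $W^{s,r}\subset L^R$ by Sobolev's inequality, and
\[
\theta:=\frac1{\gamma'}-\frac\alpha q=\min\Big\{\frac1{\gamma'},\,1-\frac{\alpha(1-s)}2\Big\}.
\]
So $\theta>0$ except for the critical power, where $\theta=0$ and $q=\alpha\gamma'<\infty$. In case (ii), take any admissible $(q,r)$ with $2<q<\infty$, and set $N_T=L^2H^1$ and $\theta=1/r$.

\begin{lemma}\label{low}
In cases (i) and (ii),
\[
\|f(u)-f(v)\|_{N_T}\lesssim T^\theta\big(\|u\|_{X_T}+\|v\|_{X_T}\big)^\alpha\|u-v\|_{X_T}.
\]
\end{lemma}

\begin{proof}
Let $0<s<1$, and extend $u$ and $v$ evenly to $\R^2$. Write $\delta_ag=g(\cdot+a)-g$, and let $A$ be the sum of $|u|$, $|v|$ and their translates by $a$. From $\delta_af(u)=\int_0^1f'(u+\vartheta\delta_au)\,d\vartheta\;\delta_au$ and \eqref{fp},
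\[
|\delta_a(f(u)-f(v))|\lesssim A^\alpha|\delta_a(u-v)|+A^{\alpha-1}\big(|u-v|+|u-v|(\cdot+a)\big)|\delta_av| .
\]
Since $1/\rho'=\alpha/R+1/2$, H\"older's inequality and (B) give, with $b=\|u\|_{L^R}+\|v\|_{L^R}$,
\[
\|f(u)-f(v)\|_{B^s_{\rho',2}}\lesssim b^\alpha\|u-v\|_{H^s}+b^{\alpha-1}\|u-v\|_{L^R}\|v\|_{H^s}.
\]
For $s=0$ this is just H\"older's inequality. Now take the $L^{\gamma'}$ norm in time, with the $L^R$ norms in $L^q_t$ and the $H^s$ norms in $L^\infty_t$.

For $s=1$, let $A=|u|+|v|$ and use
\[
|\nabla(f(u)-f(v))|\lesssim A^\alpha|\nabla(u-v)|+A^{\alpha-1}|u-v||\nabla v|,\qquad |f(u)-f(v)|\lesssim A^\alpha|u-v| .
\]
Put the last factor of each term in $L^qL^r$. The other factors lie in $CH^1\subset L^\infty L^{\alpha q}$. The product is then in $L^qL^2$, and passing to $L^2L^2$ gains $T^{1/2-1/q}=T^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i) and (ii)]
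Here $m=0$, and compatibility gives $\|\psi_0\|_{H^s_D}\lesssim\mu$. Propositions \ref{lift} and \ref{duh} and Lemma \ref{low} yield
\begin{gather}
\|\A u\|_{X_T}\le C\mu+CT^\theta\|u\|_{X_T}^{\alpha+1},\nonumber\\
\|\A u-\A v\|_{X_T}\le CT^\theta\big(\|u\|_{X_T}+\|v\|_{X_T}\big)^\alpha\|u-v\|_{X_T}.\label{con}
\end{gather}
So $\A$ is a contraction of the ball of radius $2C\mu$ as soon as $T^\theta\mu^\alpha$ is small. This holds for small $T$ if $\theta>0$, and for small $\mu$ if $\theta=0$. Since $w+S(t)\psi_0$ is linear in the data, the fixed point is a Lipschitz function of the data, and so is $f(u)\in N_T$. Inserting this in \eqref{int} gives the same conclusion in $L^{\tilde q}W^{s,\tilde r}$ for every admissible $(\tilde q,\tilde r)$. In case (ii), the time $T$ found for the pair $(4,4)$ therefore serves for all pairs.

For uniqueness, suppose that two solutions $u,v\in X_T$ agree up to a time $t_0<T$, and let $J=[t_0,t_0+\varepsilon]$. If $\theta>0$, then \eqref{con} on $J$ forces $u=v$ on $J$ for small $\varepsilon$. If $\theta=0$, we use \eqref{d1} with $s=0$ to get
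\[
\|u-v\|_{L^\infty(J;L^2)}\lesssim\big(\|u\|_{L^q(J;L^R)}+\|v\|_{L^q(J;L^R)}\big)^\alpha\|u-v\|_{L^\infty(J;L^2)} .
\]
The first factor on the right tends to $0$ with $\varepsilon$, because $q<\infty$. Again $u=v$ on $J$. Hence $u=v$ on $[0,T]$.
\end{proof}

We turn to $s>1$. The hypothesis in (iii) ensures that $f$ is of class $C^{k-1}$ with locally Lipschitz derivatives of order $k-1$. Note also that $m\le k/2\le k-1$.

\begin{lemma}\label{high}
In case (iii) there is $\varepsilon\in(0,1)$ with the following property. If $j\le m$, and $u_i,v_i$ have norm at most $M$ in $H^{s-2i}$ for $i\le j$, then
\[
\|f_j(u_0,\dots,u_j)-f_j(v_0,\dots,v_j)\|_{H^{s_j}}\le C_M\Big(\sum_{i\le j}\|u_i-v_i\|_{H^{s-2i}}+\|u_0-v_0\|_{L^2}^\varepsilon\Big).
\]
\end{lemma}

\begin{proof}
After applying an extension operator we may work on $\R^2$. Let $g$ be a partial derivative of $f$ of order $l$, where $1\le l\le k-1$, and put $n=k-l$. We first show that, for $|\nu|<n$ and some $\varepsilon>0$,
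\begin{equation}\label{mult}
\|g(u_0)\phi\|_{H^\nu}\le C_M\|\phi\|_{H^\nu},\qquad
\|(g(u_0)-g(v_0))\phi\|_{H^\nu}\le C_M\|u_0-v_0\|_{L^2}^{\varepsilon}\|\phi\|_{H^\nu}.
\end{equation}
As $s>k-1\ge n$, we have $H^s\subset W^{n,b}$ for some $b>2$. So the derivatives of $u_0$ of order less than $n$ are bounded. The derivatives of $g$ up to order $n$ are locally bounded. The chain rule, applied to mollifications of $g$, then bounds $g(u_0)$ in $L^\infty$ and $\partial^\beta[g(u_0)]$ in $L^b$ for $1\le|\beta|\le n$. By Leibniz' rule and $H^1\subset L^{2b/(b-2)}$, multiplication by $g(u_0)$ is bounded on $H^n$. By duality it is bounded on $H^{-n}$. On $L^2$, multiplication by $g(u_0)-g(v_0)$ has norm at most
\[
C_M\|u_0-v_0\|_{L^\infty}\le C_M\|u_0-v_0\|_{L^2}^{1-1/s}.
\]
Interpolation between $L^2$ and $H^{\pm n}$ gives \eqref{mult}.

For $j\ge1$, the expression $f_j$ is a linear combination of terms $g(u_0)u_{i_1}\cdots u_{i_l}$. Here the indices are positive with sum $j$, some factors may be conjugated, and $g$ has order $l\le j$. Since $s>1$, (D) gives $H^{s-2i}\cdot H^{s-2i'}\subset H^{s-2(i+i')}$ for $i+i'\le m$. So $u_{i_1}\cdots u_{i_l}$ is a bounded multilinear expression with values in $H^{s_j}$. Moreover $-\frac12<s_j\le k-2j<k-l$, and \eqref{mult} applies with $\nu=s_j$.

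For $j=0$, the $L^2$ norm of $f(u_0)-f(v_0)$ is at most $C_M\|u_0-v_0\|_{L^2}$. To its gradient $f'(u_0)\nabla u_0-f'(v_0)\nabla v_0$ we apply \eqref{mult} with $l=1$ and $\nu=s_0-1\in(0,k-1)$. Finally, take the least of the finitely many exponents $\varepsilon$ obtained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
By Lemma \ref{high} and \eqref{west}, the functions $\varphi_j$ and $\psi_j$ lie in $H^{s-2j}$ and depend continuously on the data. Their norms, and $\|\psi\|$, are bounded in terms of $\mu$. Give $Z_T$ the complete metric
\[
d(u,v)=\|u-v\|_{Z_T}+\|u-v\|_{CL^2}^\varepsilon .
\]
Functions that are smooth in $t$ with values in $H^s$ are dense in $Z_T$. So Lemma \ref{high} extends the chain rule $\partial_t^jf(u)=f_j(u,\dots,\partial_t^ju)$ to $u\in Z_T$, and gives
\begin{equation}\label{fY}
\|f(u)-f(v)\|_{Y_T}\le C_M\,d(u,v)\qquad\text{if }\|u\|_{Z_T},\|v\|_{Z_T}\le M .
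\end{equation}
We solve \eqref{int} in the closed set
\[
K=\{u\in Z_T:\ \|u\|_{Z_T}\le M,\quad \partial_t^ju(0)=\varphi_j\ \text{ for }j<m\}.
\]
If $M$ is large in terms of $\mu$, then $K$ is not empty. Indeed, extend the $\varphi_j$ to $\R^2$ and take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. Then $K$ contains the restriction of $\sum_{j<m}\frac{t^j}{j!}\chi\big(t(1-\Delta)\big)\varphi_j$.

Let $u\in K$ and $F=f(u)$. Since $w_t=i\Delta w$ in $\Omega$, we have $\psi_{j+1}=i\Delta\psi_j+i\partial_t^jF(0)$ for $j<m$. So Proposition \ref{reg} applies. With \eqref{west} and \eqref{fY} it gives
\[
\partial_t^j\A u(0)=\varphi_j,\qquad \|\A u\|_{Z_T}\le C(\mu)+C_MT^{1/2}.
\]
We fix $M\ge2C(\mu)$. Then $\A$ maps $K$ into itself for small $T$.

Now let tildes refer to a second set of compatible data of size at most $\mu$, and put $e=\|h-\tilde h\|_{\cH^s}+\|\psi-\tilde\psi\|$. For $u\in K$ and $\tilde u\in\tilde K$, Proposition \ref{reg} applied to the differences, and the unitarity of $S$ on $L^2$, give
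\[
\|\A u-\tilde\A\tilde u\|_{Z_T}\le Ce+C_MT^{1/2}d(u,\tilde u),\qquad
\|\A u-\tilde\A\tilde u\|_{CL^2}\le Ce+C_MT\|u-\tilde u\|_{CL^2}.
\]
Raise the second inequality to the power $\varepsilon$ and add the two. For $T$ small in terms of $\mu$,
\[
d(\A u,\tilde\A\tilde u)\le C(e+e^\varepsilon)+\tfrac12\,d(u,\tilde u).
\]
For equal data this says that $\A$ is a contraction of $K$, which gives a solution. For two fixed points it says that $d(u,\tilde u)\le2C(e+e^\varepsilon)$, which is continuous dependence.

Finally, any two solutions in $CH^s$ are bounded functions. By \eqref{int} they satisfy $\|(u-v)(t)\|_{L^2}\le C\int_0^t\|u-v\|_{L^2}\,d\tau$, so they coincide by Gronwall's lemma.
\end{proof}

The theorem is proved. We close by justifying our treatment of the values $\sigma=1/2$.

\begin{rem}\label{half}
For $\psi\in L^2$ and fixed $y>0$, Plancherel's theorem in $(x,t)$ gives
\[
\iint_{\R^2}|S(t)\psi|^2\,dx\,dt\simeq\iint\frac{\sin^2(y\eta)}{|\eta|}\,|\widehat{\psi^o}(\xi,\eta)|^2\,d\xi\,d\eta\lesssim y\|\psi\|_{L^2}^2 .
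\]
Divide by $y$ and integrate over $0<y<1$. Since $S$ is unitary on $H_D^{1/2}$, it follows from (C) that
\begin{equation}\label{nec}
\|\psi\|_{H_D^{1/2}}\lesssim\|S(t)\psi\|_{CH^{1/2}}+T^{-1/2}\|\psi\|_{L^2}.
\end{equation}

This has two consequences. First, the condition $\psi_m\in H_D^{1/2}$ is necessary. If a solution exists in the class of Theorem \ref{main}, then $S(t)\psi_m=\partial_t^m(u-w)-\I\partial_t^mf(u)$ lies in $CH^{1/2}$, and \eqref{nec} applies. (For $m\ge1$, the equation and Lemma \ref{high} show inductively that $u\in Z_T$.)

Second, the norm of $\psi_m$ has to be part of the topology. Take $s=1/2$, $h=0$ and a small $\delta>0$. Choose $\varphi^{(n)}\to0$ in $H^{1/2}$ with $\|\varphi^{(n)}\|_{H_D^{1/2}}=\delta$, which is possible because the two norms are not equivalent. The solutions $u_n$ differ from $S(t)\varphi^{(n)}$ by $O(\delta^{p-1})$ in $CH^{1/2}$. By \eqref{nec}, $\liminf\|u_n\|_{CH^{1/2}}\ge c\delta-C\delta^{p-1}>0$, although the data tend to zero in $H^{1/2}\times\cH^{1/2}$.
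\end{rem}

\begin{thebibliography}{99}
\small

\bibitem{Au} C. Audiard, Global Strichartz estimates for the Schr\"odinger equation with non zero boundary conditions and applications, \emph{Ann. Inst. Fourier} 69 (2019), 31--80.

\bibitem{BSZ} J. L. Bona, S.-M. Sun and B.-Y. Zhang, Nonhomogeneous boundary-value problems for one-dimensional nonlinear Schr\"odinger equations, \emph{J. Math. Pures Appl.} 109 (2018), 1--66.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{CW} T. Cazenave and F. B. Weissler, The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$, \emph{Nonlinear Anal.} 14 (1990), 807--836.

\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, \emph{J. Funct. Anal.} 179 (2001), 409--425.

\bibitem{ET} M. B. Erdo\u gan and N. Tzirakis, Regularity properties of the cubic nonlinear Schr\"odinger equation on the half line, \emph{J. Funct. Anal.} 271 (2016), 2539--2568.

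\bibitem{FLL} E. Fan, Y. Li and X. Liu, Local and global well-posedness for the nonlinear Schr\"odinger equation with nonhomogeneous boundary conditions, arXiv:2606.03064.

\bibitem{HK} N. Hayashi and E. I. Kaikina, Inhomogeneous Dirichlet-boundary value problem for one dimensional nonlinear Schr\"odinger equations, \emph{J. Differential Equations} 266 (2019).

\bibitem{HM} A. A. Himonas and D. Mantzavinos, Well-posedness of the nonlinear Schr\"odinger equation on the half-plane, arXiv:1810.02395.

\bibitem{HY} A. A. Himonas and F. Yan, The nonlinear Schr\"odinger equation on the half-space, arXiv:2411.16610.

\bibitem{Ho} J. Holmer, The initial-boundary-value problem for the 1D nonlinear Schr\"odinger equation on the half-line, \emph{Differential Integral Equations} 18 (2005), 647--668.

\bibitem{Ka} T. Kato, On nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 46 (1987), 113--129.

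\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998), 955--980.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, Oscillatory integrals and regularity of dispersive equations, \emph{Indiana Univ. Math. J.} 40 (1991), 33--69.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.

\bibitem{RSZ} Y. Ran, S.-M. Sun and B.-Y. Zhang, Nonhomogeneous boundary value problems of nonlinear Schr\"odinger equations in a half plane, \emph{SIAM J. Math. Anal.} 50 (2018); arXiv:1609.05418.

\bibitem{RS} T. Runst and W. Sickel, \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}, de Gruyter, 1996.

\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\end{thebibliography}

\end{document}
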